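\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dp}{D^p_{p-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Cyclic vectors in Besov spaces]{A Characterization of the Cyclic Vectors of the Besov Spaces $D^p_{p-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the cyclic vectors of the shift on the Besov spaces $\Dp$, $2<p<\infty$. In particular, a singular inner function $S$ is cyclic if and only if the iterates of an explicit nonlinear mean, applied to $|S|^{-p}-1$, decrease to zero. We use this criterion to prove that the exponents $p$ for which $S$ is cyclic can form any prescribed $G_\delta$ set, while no higher power of $S$ is cyclic for any $p$. Hence no theorem of Korenblum--Roberts type holds in these spaces. We also answer the three questions of Dayan and Seco on $\Dp$.
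\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a nonzero finite positive measure on the unit circle $\T$, singular with respect to normalized Lebesgue measure $m$. It defines the \emph{singular inner function}
\[
S_\mu(z):=\exp\left\{-\int_\T\frac{\xi+z}{\xi-z}\,d\mu(\xi)\right\},\qquad z\in\D .
\]
For $1<p<\infty$, the Besov space $\Dp$ consists of the holomorphic functions on the unit disc $\D$ with
\[
\|f\|:=|f(0)|+\left(\int_\D|f'(z)|^p(1-|z|)^{p-1}\,dA(z)\right)^{1/p}<\infty ,
\]
where $dA$ is area measure. We write $[f]$ for the closure of the polynomial multiples of $f$, and call $f$ \emph{cyclic} if $[f]$ is the whole space. Equivalently, $1\in[f]$. A cyclic function has no zeros in $\D$.

The space $D^2_1$ is the Hardy space $H^2$, where by Beurling's theorem \cite{Beurling} $S_\mu$ is never cyclic. In the Bergman spaces, Korenblum \cite{Korenblum} and Roberts \cite{Roberts} proved that $S_\mu$ is cyclic exactly when $\mu$ vanishes on every Beurling--Carleson set. There are descriptions of the same kind in many spaces defined by a growth condition; see \cite{BLM}. Much less is known for the Bloch space, which corresponds to $p=\infty$. Anderson, Fern\'andez and Shields \cite{AFS} found a cyclic singular inner function in it. Limani and Nicolau \cite{LN} showed that the Korenblum--Roberts condition is not sufficient there, and left a complete description open.

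For $2<p<\infty$ we have $H^p\subset\Dp\subset\ell^p_A$, where $\ell^p_A$ is the space of functions with $p$-summable Taylor coefficients. Cyclic singular inner functions in $\ell^p_A$ appear in \cite{Limani}. Dayan and Seco \cite{DS} proved that $S_\mu$ is cyclic in $\Dp$ for all $p>2$ if the modulus of smoothness of $\mu$ is $O(t/\sqrt{\log(e/t)})$, and that the Korenblum--Roberts condition is necessary. They asked three questions. Is that condition sufficient, in $\ell^p_A$ or in $\Dp$? Are all outer functions in $\Dp$ cyclic? Is $f$ cyclic whenever $f$ and $\log f$ lie in $\Dp$?

Our goal is a necessary and sufficient condition for cyclicity in $\Dp$. Throughout,
\[
2<p<\infty,\qquad q:=\frac p{p-1},\qquad r:=\frac p{p-2}.
\]
Let $\varphi_z(\zeta):=(z+\zeta)/(1+\bar z\zeta)$, and let
\[
Mw(z):=\int_\T w(\varphi_z(\xi/2))\,dm(\xi)
\]
be the invariant mean of $w$ over the circle of pseudohyperbolic radius $1/2$ about $z$. For a positive continuous function $w$ on $\D$, define
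\begin{equation}\label{eqn:T}
Tw(z):=\max_{0\le t\le1}\Big\{\exp\big(M[\log(w+t)](z)\big)-t-t^r\Big\}.
\end{equation}
This is a mean of $w$ which lies between the geometric and the arithmetic one. Our main result is the following.

\begin{theo}\label{theo:inner}
Let $S$ be a singular inner function. The sequence $T^n\big(|S|^{-p}-1\big)(0)$ is non-increasing, and $S$ is cyclic in $\Dp$ if and only if its limit is zero.
\end{theo}

The criterion involves only the Poisson integral $-\log|S_\mu|$ of $\mu$, and each step consists of an average and a maximum over one real parameter. It extends to all of $\Dp$ in a quantitative form. Let $G(z,\zeta):=\log|(1-\bar z\zeta)/(z-\zeta)|$, and put
\begin{equation}\label{eqn:U}
U_g(z):=\frac2\pi\int_\D G(z,\zeta)\,|g'(\zeta)|^p(1-|\zeta|^2)^{p-2}\,dA(\zeta).
\end{equation}
For each $z$, the expression $|g(z)|+U_g(z)^{1/p}$ is an equivalent norm on $\Dp$. Therefore
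\[
\kappa_f(z):=\inf\{U_g(z):\ g\in[f],\ g(z)=1\}
\]
vanishes identically if $f$ is cyclic, and vanishes nowhere otherwise.

\begin{theo}\label{theo:general}
Let $f\in\Dp$ be nonconstant and zero-free. Set $c_0:=U_f/|f|^p$, $c_n:=T^nc_0$ and $c:=\limsup_nc_n$. There is a constant $C$, depending only on $p$, such that
\begin{equation}\label{eqn:distance}
C^{-1}\kappa_f\le\inf_nc_n\le c\le C\kappa_f\qquad\text{on }\D,
\end{equation}
and
\begin{equation}\label{eqn:subspace}
[f]=\{g\in\Dp:\ c\,|g|^p\le C\,U_g\text{ on }\D\}.
\end{equation}
In particular, $f$ is cyclic if and only if $c_n(0)\to0$. If $f$ is inner, all of this also holds with $c_0:=|f|^{-p}-1$.
\end{theo}

One could hope to replace the iteration by a condition on the null sets of $\mu$, or at least by a condition that does not involve $p$. By estimating the iterates we show that neither is possible.

\begin{theo}\label{theo:exponents}
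Let $\Gamma\subset(2,\infty)$. There is a singular inner function $S$ with
\[
\{p>2:\ S\text{ is cyclic in }\Dp\}=\Gamma
\]
if and only if $\Gamma$ is a $G_\delta$ set. Moreover, $S$ can be chosen so that $S^s$ is not cyclic in $\Dp$ for any $s>1$ and any $p>2$.
\end{theo}

Thus a singular inner function may be cyclic for $p=3$ alone, or exactly for the irrational $p$. Taking $\Gamma=(2,\infty)$ gives a measure $\mu$ such that $S_\mu$ is cyclic for every $p>2$ and $S_{2\mu}$ is cyclic for none. The two measures have the same null sets, and these include the Beurling--Carleson sets by \cite{DS}. So the first question of Dayan and Seco has a negative answer in $\Dp$, whatever class of exceptional sets one uses. In $\ell^p_A$ our criterion is sufficient for cyclicity, but we do not obtain a characterization there.

The idea behind \eqref{eqn:T} is this. By Szeg\H o's theorem, $\exp\int\log(w+t)\,dm-t$ is the infimum of $\int w|h|^p\,dm+t(\int|h|^p\,dm-1)$ over analytic $h$ with $h(0)=1$. The penalty $\int|h|^p\,dm-1$ is quadratic when $h-1$ is small, and the maximum over $t$ turns it into a $p$-th power. Hence $T$ solves the extremal problem that defines $\kappa_f$ on one hyperbolic disc. This is the Bellman function point of view (see \cite{NTV}), applied to Hardy martingales \cite{Garling}. The local extremal functions do not fit together into an analytic function, and we get around this by testing them against the pseudocontinuation of an annihilating functional (see \cite{ARR}). A different link between the Korenblum--Roberts condition and a nonlinear equation was found by Ivrii \cite{Ivrii}.

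Section \ref{sec:means} contains the local estimates, and Theorems \ref{theo:inner} and \ref{theo:general} are proved in Section \ref{sec:proof}. Section \ref{sec:tools} develops tools for estimating the iterates, which yield Theorem \ref{theo:exponents} in Section \ref{sec:exponents}. Sections \ref{sec:outer} and \ref{sec:log} answer the second question of \cite{DS} positively and the third negatively.

\section{Hyperbolic Means and Green Potentials}\label{sec:means}

The operator $M$ commutes with the automorphisms of $\D$ and fixes harmonic functions. It is the transition operator of the random walk $Z_{j+1}:=\varphi_{Z_j}(\xi_j/2)$, where the $\xi_j$ are independent and uniformly distributed on $\T$. The identity $1-|\varphi_z(\zeta)|^2=(1-|z|^2)(1-|\zeta|^2)/|1+\bar z\zeta|^2$ gives
\begin{equation}\label{eqn:escape}
\E(1-|Z_j|^2)^{1/2}\le\lambda^j,\qquad \lambda:=\frac{\sqrt3}2\int_\T\frac{dm(\xi)}{|1+\xi/2|}<1 .
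\end{equation}
If $Z_0=0$, the law of $Z_j$ is rotation invariant. Hence, for continuous $W\ge0$,
\begin{equation}\label{eqn:tozero}
\lim_{\rho\to1}\int_\T W(\rho\xi)\,dm(\xi)=0\quad\Longrightarrow\quad M^jW(0)\to0 .
\end{equation}
This applies to the Green potentials $W=U_g$, and to $W=1-|S|^p$ with $S$ inner. Both classes are M\"obius invariant, since $U_{g\circ\varphi}=U_g\circ\varphi$. So in both cases $M^jW\to0$ at every point.

The operator $T$ is monotone, commutes with automorphisms, and preserves positivity and continuity. It satisfies
\begin{align}
\log(Tw+t)&\ge M\log(w+t)-t^{r-1}\qquad(0\le t\le1),\label{eqn:Tlower}\\
\log(Tw+1)&\le M\log(w+1).\label{eqn:Tupper}
\end{align}
The first inequality follows from $Tw+t+t^r\le(Tw+t)(1+t^{r-1})$. The second holds because $\exp(M\log(w+t))-t$ is non-decreasing in $t$, by the inequality between the geometric and harmonic means.

For a positive harmonic function $u$ we write
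\[
c_n[u]:=T^n(e^{pu}-1),\qquad c[u]:=\lim_nc_n[u].
\]
By \eqref{eqn:Tupper} we have $c_1[u]\le c_0[u]$, so the sequence is non-increasing and $Tc_n[u]\le c_n[u]$. For fixed $n$ and $z$, the number $c_n[u](z)$ is continuous in $p$, and it is monotone and continuous in $u$ under locally uniform convergence.

We now relate $T$ to the Besov norm. Let $\osc_zg:=\max_{|\zeta|\le1/2}|g(\varphi_z(\zeta))-g(z)|$. For a Green potential $U$ let $\widetilde U:=U+MU$, so that $U\le\widetilde U\le2U$.

\begin{lemma}\label{lemma:osc}
Let $1<s<\infty$ and $g\in D^s_{s-1}$, and define $U$ by \eqref{eqn:U} with $s$ in place of $p$. Then
\[
(\osc_zg)^s\le C_s\big(\widetilde U-M\widetilde U\big)(z).
\]
\end{lemma}
\begin{proof}
We may take $z=0$. We have $\widetilde U-M\widetilde U=U-M^2U$. The circle means of $U$ are non-increasing, and $\Prob(|Z_2|\ge3/4)>0$. Therefore
\[
U(0)-M^2U(0)\gtrsim U(0)-\int_\T U(3\xi/4)\,dm(\xi)
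=\frac2\pi\int_{|\zeta|<3/4}|g'|^s(1-|\zeta|^2)^{s-2}\log\frac3{4|\zeta|}\,dA .
\]
By subharmonicity, the last integral is $\gtrsim\max_{|\zeta|\le1/2}|g'|^s$.
\end{proof}

\begin{lemma}\label{lemma:sub}
For every positive continuous $w$ and every $g\in\Dp$,
\[
|g|^p\,Tw\le M(|g|^pw)+C_p\big(\widetilde U_g-M\widetilde U_g\big).
\]
\end{lemma}
\begin{proof}
Fix $z$ and $0\le t\le1$, and put $a:=|g(z)|$ and $d:=\osc_zg$. Subharmonicity of $\log|g|$ and Jensen's inequality give $a^p\exp(M\log(w+t))\le M(|g|^p(w+t))$ at $z$. Thus
\[
a^p\big(\exp(M\log(w+t))-t-t^r\big)\le M(|g|^pw)+t\big(M|g|^p-a^p\big)-t^ra^p .
\]
In the Taylor expansion of $|\cdot|^p$ about $g(z)$ the linear term has mean zero. Hence $M|g|^p-a^p\le C(a^{p-2}d^2+d^p)$. Young's inequality with exponents $r$ and $p/2$ gives $Cta^{p-2}d^2\le t^ra^p+C'd^p$. Now take the maximum over $t$ and apply Lemma \ref{lemma:osc}.
\end{proof}

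The next lemma is a local converse.

\begin{lemma}\label{lemma:extremal}
Let $w$ be positive and continuous, and let $z\in\D$. There is $h\in H^\infty$ with $h(0)=1$ and
\[
\int_\T w(\varphi_z(\xi/2))\,|h(\xi)|^p\,dm(\xi)+2^{-p/2}\|h-1\|_{H^2}^p\le Tw(z).
\]
\end{lemma}
\begin{proof}
Write $v(\xi):=w(\varphi_z(\xi/2))$ and $\gamma_t:=\exp\int\log(v+t)\,dm$. Let $h_t$ be the outer function with $|h_t|^p=\gamma_t/(v+t)$ and $h_t(0)=1$. The function $\sigma(t):=\int|h_t|^p\,dm-1$ is continuous on $[0,1]$, and
\[
Tw(z)\ge\gamma_t-t-t^r=\int v|h_t|^p\,dm+t\sigma(t)-t^r .
\]
With $x:=\|h_t-1\|_{H^2}^2$ we have $1+\sigma(t)\ge(1+x)^{p/2}$. In particular $\sigma(t)\ge\max(x,x^{p/2})$.

By the intermediate value theorem there is $t\in[0,1]$ with $t^{r-1}=\min(1,\sigma(t)/2)$. Since $r-1=2/(p-2)$, for this $t$ we get
\[
t\sigma-t^r\ge\frac{t\sigma}2=\min\left\{\frac\sigma2,\Big(\frac\sigma2\Big)^{p/2}\right\}\ge\Big(\frac x2\Big)^{p/2}.
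\]
Take $h:=h_t$.
\end{proof}

\section{Proof of Theorems \ref{theo:inner} and \ref{theo:general}}\label{sec:proof}

The monotonicity claimed in Theorem \ref{theo:inner} was shown above, so it is enough to prove Theorem \ref{theo:general}. For both choices of $c_0$, the function $W:=c_0|f|^p$ satisfies
\begin{equation}\label{eqn:W}
U_f\le W,\qquad M^nW\to0\ \text{ pointwise}.
\end{equation}
Indeed, if $f$ is inner then $(1-|\zeta|^2)|f'(\zeta)|\le1$, and so
\[
U_f\le\frac2\pi\int_\D G(\cdot,\zeta)|f'(\zeta)|^2\,dA(\zeta)=1-|f|^2\le1-|f|^p .
\]

\subsection*{The upper estimate}
Let $g=Pf$, where $P$ is a polynomial. Iterating Lemma \ref{lemma:sub} gives a telescoping sum, and we obtain
\[
c_n|g|^p\le M^n(c_0|g|^p)+C_p\widetilde U_g\le\|P\|_\infty^pM^nW+2C_pU_g .
\]
By \eqref{eqn:W}, $c|g|^p\le2C_pU_g$. This inequality passes to norm limits, so it holds for all $g\in[f]$. This proves the last inequality in \eqref{eqn:distance} and the inclusion $\subset$ in \eqref{eqn:subspace}.

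\subsection*{Annihilating functionals}
We use the standard duality of Besov spaces \cite[Appendix 2]{Peller}. Each bounded functional on $\Dp$ is the Cauchy pairing with a unique $k\in D^q_{q-1}$, that is,
\[
\Lambda g=g(0)\overline{k(0)}+\frac2\pi\int_\D g'\,\overline{k'}\,\log\frac1{|\zeta|}\,dA ,
\]
and $\|k\|\simeq\|\Lambda\|$. Let $V$ be the potential \eqref{eqn:U} of $k$, with $q$ in place of $p$. For $g\in\Dp$ set
\[
B_g(z):=\frac2\pi\int_\D G(z,\zeta)\,g'(\zeta)\overline{k'(\zeta)}\,dA(\zeta).
\]
H\"older's inequality gives $|B_g|\le U_g^{1/p}V^{1/q}$. If $g$ and $k$ are polynomials, Green's formula shows that $g\bar k+B_g$ is the Poisson integral of $g\bar k$. Consequently
\begin{equation}\label{eqn:harmonic}
g(z)\overline{k(z)}+B_g(z)=\sum_{j\ge0}\Lambda(\zeta^jg)\,\bar z^j+F_g(z),
\end{equation}
where $F_g$ is holomorphic and $F_g(0)=0$. The same is true for all $g$ and $k$. Indeed, polynomials are dense in both spaces, and norm convergence of $g$ and $k$ implies locally uniform convergence of the left side.

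Suppose now that $\Lambda$ annihilates $[f]$. For $g=f$ the sum in \eqref{eqn:harmonic} vanishes, so
\[
\Psi:=\frac{B_f}f=\frac{F_f}f-\bar k .
\]
Thus $\Psi+\bar k$ is holomorphic in $\D$, and $\Psi(0)=-\Lambda1$. We claim that, with $C_0$ depending only on $p$,
\begin{equation}\label{eqn:key}
|\Psi|\le C_0\,c_n^{1/p}\,\widetilde V^{1/q}\qquad\text{for all }n\ge0 .
\end{equation}
For $n=0$ this follows from \eqref{eqn:W}, provided that $C_0\ge1$. Assume it for $n$, fix $z$, and let $h$ be given by Lemma \ref{lemma:extremal} for $w=c_n$. In the integrals below, $h$ is evaluated at $\xi$ and all other functions at $\varphi_z(\xi/2)$. The mean value property gives
\[
\Psi(z)=\int_\T\Psi h\,dm+\int_\T\overline{(k-k(z))}\,(h-1)\,dm .
\]
We estimate the first integral by the induction hypothesis and the second by Lemma \ref{lemma:osc}:
\[
|\Psi(z)|\le C_0\Big(\int_\T c_n|h|^p\,dm\Big)^{1/p}\big(M\widetilde V(z)\big)^{1/q}
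+C_1\|h-1\|_{H^2}\big(\widetilde V(z)-M\widetilde V(z)\big)^{1/q}.
\]
Take $C_0:=\max(1,\sqrt2\,C_1)$. H\"older's inequality for sums of two terms then yields
\[
|\Psi(z)|\le C_0\Big(\int_\T c_n|h|^p\,dm+2^{-p/2}\|h-1\|^p_{H^2}\Big)^{1/p}\widetilde V(z)^{1/q}
\le C_0\,c_{n+1}(z)^{1/p}\,\widetilde V(z)^{1/q}.
\]
The constant has not increased, and \eqref{eqn:key} follows.

\subsection*{The lower estimate}
Composition with an automorphism $\varphi$ is an isomorphism of $\Dp$. Functions holomorphic near $\overline\D$ are limits of their Taylor polynomials in the multiplier norm. Hence $[f\circ\varphi]=[f]\circ\varphi$, and it suffices to prove the first inequality in \eqref{eqn:distance} at the origin.

We may assume that $\kappa:=\kappa_f(0)>0$. On $[f]$, the functional $g\mapsto g(0)$ is dominated by the seminorm $(U_g(0)/\kappa)^{1/p}$. Let $\Lambda_0$ be a Hahn--Banach extension dominated by the same seminorm, and set $\Lambda g:=g(0)-\Lambda_0g$. Then $\Lambda$ annihilates $[f]$, and $\Lambda1=1$ because $U_1=0$. The function $1-k$ represents $\Lambda_0$, so $V(0)^{1/q}\lesssim\|\Lambda_0\|\lesssim\kappa^{-1/p}$. Now \eqref{eqn:key} gives
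\[
1=|\Psi(0)|\lesssim\big(c_n(0)/\kappa\big)^{1/p}\qquad\text{for all }n .
\]
This completes the proof of \eqref{eqn:distance}.

\subsection*{The invariant subspace}
Let $g\in\Dp$ satisfy $c|g|^p\le CU_g$, and let $\Lambda$ annihilate $[f]$. By \eqref{eqn:harmonic}, the function
\[
B_g-g\Psi=(g\bar k+B_g)-gF_f/f
\]
is harmonic and equals $\Lambda g$ at the origin. By \eqref{eqn:key}, its modulus is $\lesssim U_g^{1/p}V^{1/q}\le U_g+V$. The circle means of this potential tend to zero, so $\Lambda g=0$. Hence $g\in[f]$, and the proof is complete.\qed

\section{Estimates for the Iterates}\label{sec:tools}

The operators $M$ and $T$, the walk and the potentials $U_g$ are conformally invariant. In this section and the next we transfer them to the upper half-plane. We write $\omega(z,F)$ for the harmonic measure of $F\subset\R$, and
\[
\Sigma(y):=\{z:\ y/3\le\im z\le y\}.
\]
An \emph{$\ell$-set} is a union of intervals $[j\ell,(j+1)\ell)$ with $j\in\Z$.

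The increments of $\log\im Z_j$ are independent, identically distributed and bounded by $\log3$ in modulus. Their mean is negative, because $\im Z_j$ is a martingale. So a walk started at $z$, with $\im z>y$, first enters $\{\im\zeta\le y\}$ at a point of $\Sigma(y)$. We call it the \emph{entry point}. By Wald's identity, the expected entry time is $\lesssim\log(3\im z/y)$.

\begin{lemma}\label{lemma:entry}
Let $\im z>y$, and let $Z$ be the entry point in $\Sigma(y)$ of the walk started at $z$.
\begin{enumerate}
\item[(a)] Let $w$ be positive and continuous, with $Tw\le w$. If $0<t\le1$ and $t^{r-1}\log(3\im z/y)\le1$, then
\[
\log(w(z)+t)\ge\E\log(w(Z)+t)-C .
\]
\item[(b)] Let $u$ be positive, harmonic, and bounded on $\{\im\zeta\ge y/3\}$, and let $c=c[u]$. For $h\in H^\infty$,
\[
c(z)|h(z)|^p\le\E\big[c(Z)|h(Z)|^p\big]+CU_h(z).
\]
\item[(c)] Let $F$ be a $Qy$-set, where $Q$ is large, $\im z\ge Qy/10$ and $Q^{-1/2}\le\eps\le1/2$. Then
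\[
\Prob\big(\omega(Z,\R\setminus F)\le\eps\big)=\omega(z,F)+O(Q^{-1/2}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn:Tlower}, $\log(w(Z_j)+t)-jt^{r-1}$ is a supermartingale. Optional stopping and Fatou's lemma give (a).

Apply Lemma \ref{lemma:sub} to $c_n[u]$ and let $n\to\infty$. It follows that $c|h|^p-C_p\widetilde U_h$, evaluated along the walk, is a submartingale. It is bounded up to the entry time, and (b) follows.

For (c), let $Y$ be the set of points within $2\sqrt Q\,y$ of $Qy\Z$. Then $\E\,\omega(Z,Y)=\omega(z,Y)\lesssim Q^{-1/2}$. So, outside an event of probability $O(Q^{-1/2})$, the distance from $\operatorname{Re}Z$ to $Qy\Z$ exceeds $\sqrt Q\,y$. In that case $\omega(Z,F)$ is within $Q^{-1/2}$ of $0$ or of $1$. Since $\E\,\omega(Z,F)=\omega(z,F)$, the claim follows.
\end{proof}

\begin{lemma}\label{lemma:green}
Let $w$ be positive and continuous, with $Tw\le w$. If $w\ge1$ on the closed disc of pseudohyperbolic radius $3/4$ about $z_0$, then $w\ge C_p^{-1}G(\cdot,z_0)$ outside this disc.
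\end{lemma}
\begin{proof}
We work in $\D$, with $z_0=0$ and $G(z)=\log(1/|z|)$. For $|z|\ge3/4$, the circle $\varphi_z(\T/2)$ lies in $\{|\zeta|\ge2/5\}$. The function $\xi\mapsto G(\varphi_z(\xi/2))/G(z)$ has mean one and is nonconstant. As $z$ tends to a point of $\T$, it converges uniformly to a nonconstant Poisson kernel. By compactness it is uniformly bounded, and there is $\eta>0$ such that
\[
M(G^q)\ge(1+\eta)G^q\qquad\text{for }|z|\ge3/4 .
\]

Let $b:=\tau(G+G^q)$, where $\tau>0$ is small; in particular $b\le1$ on $\{|\zeta|\ge2/5\}$. Suppose that $b-w$ is positive somewhere on this set. Then it attains a maximum $d>0$ there, at a point $z$ with $|z|>3/4$. On the circle about $z$ we have $w\ge v:=(b-d)_+$ and $v\le s:=C\tau G(z)\le1$. Take $t:=s^{2-q}$ in \eqref{eqn:T}, so that $t^r=s^2/t=s^q$. From $e^x-1\ge x$ and $\log(1+x)\ge x-x^2$ we get
\[
w(z)\ge Tw(z)\ge t\,M\log(1+v/t)(z)-t^r\ge Mv(z)-2s^q\ge b(z)-d+\big(\tau\eta-2(C\tau)^q\big)G(z)^q .
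\]
For small $\tau$ this contradicts $w(z)=b(z)-d$. Hence $w\ge b\ge\tau G$.
\end{proof}

We also need sets whose indicator functions are close to harmonic functions with small gradient. We identify a trigonometric polynomial with its bounded harmonic extension.

\begin{lemma}\label{lemma:slow}
Let $0<a<1$ and $0<\delta,\eta<1/2$. There are an integer $N$ with $\log N\lesssim\delta^{-2}\eta^{-4}$, a $1$-periodic $(1/N)$-set $B$ of density $a+O(\eta)$, and a $1$-periodic trigonometric polynomial $v$ with mean $a$, such that
\[
0\le v\le1,\qquad v\ge1-2\eta\ \text{ on }B,\qquad \im z\,|\nabla v(z)|\lesssim\delta .
\]
If $b>0$ and $h$ is holomorphic with $|h|=e^{b(a-v)}$, then
\begin{equation}\label{eqn:slowcost}
U_h\le C_p\,\|h\|_\infty^p\,b^p\delta^{p-2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $v_0:=a$ and
\[
v_j:=v_{j-1}+\delta\,v_{j-1}(1-v_{j-1})\cos(2\pi10^jx).
\]
By induction, $0\le v_j\le1$, and the frequencies of $v_j-v_{j-1}$ have modulus between $\frac34\,10^j$ and $\frac54\,10^j$. This difference is bounded by $\delta$, so its gradient at height $y$ is $\lesssim\delta\,10^j\exp(-10^jy)$. Summing over $j$ gives the gradient estimate for every $v_j$.

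The differences are orthogonal, and therefore $\frac{\delta^2}2\sum_j\int_0^1v_j^2(1-v_j)^2\le1$. So there is $j\le2\delta^{-2}\eta^{-4}$ such that $v:=v_j$ satisfies $\int_0^1v(1-v)\le\eta^2$. The set $\{\eta\le v\le1-\eta\}$ then has density at most $2\eta$. By Bernstein's inequality, there is $N\simeq10^j/\eta$ such that $v$ oscillates by at most $\eta$ on intervals of length $1/N$. Let $B$ be the union of the intervals $[i/N,(i+1)/N)$ that meet $\{v\ge1-\eta\}$. Then $v\ge1-2\eta$ on $B$, and $\int_0^1|v-1_B|\le5\eta$.

Finally, $|h'|=b|h||\nabla v|$. We bound $p-2$ factors $|\nabla v|$ by the gradient estimate. The Green potential of $|\nabla v|^2=\frac12\Delta(v^2)$ is bounded by an absolute constant, and \eqref{eqn:slowcost} follows.
\end{proof}

\section{Proof of Theorem \ref{theo:exponents}}\label{sec:exponents}

Let $u=-\log|S|$ and fix a point $z$. By Theorem \ref{theo:general}, $S$ is cyclic in $\Dp$ exactly when $\inf_nc_n[u](z)=0$. Each term is continuous in $p$, so these exponents form a $G_\delta$ set.

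For the converse we build a measure in stages. At each stage a small fraction of the mass is arranged so that the iterates above it are either very small or large, depending on $p$. In the first case the iterates become small at all larger scales. In the second case almost nothing is lost at that stage.

\subsection*{The measure}
Stage $k$ starts from a height $y_1$, a periodic $y_1$-set $J$ and a density $D$. At the first stage $y_1=1$, $J=\R$, and $D$ is a large absolute constant. We usually omit the index $k$, and mark the objects of stage $k+1$ with a prime. Put
\[
R:=\lceil D\rceil,\qquad L:=R^3D,\qquad\theta:=R^{-1/4},\qquad\eps:=e^{-R^5},\qquad Q:=2^{R^{21}}.
\]
The stage depends on two parameters $\alpha,\beta\in[1,R^{1/4}]$, to be chosen later. Define four $1$-periodic $(1/N_j)$-sets $B_j$ as follows.
\begin{itemize}
\item $B_1$, $N_1$, $v_1$ come from Lemma \ref{lemma:slow} with $a=1-1/R$, $\delta=e^{-R^4}$ and $\eta=R^{-2}$.
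\item $B_2:=[0,1/N_2)+\Z$, where $N_2:=R^3$.
\item $B_3$, $N_3$, $v_3$ come from Lemma \ref{lemma:slow} with $a=1/2$, $\delta=e^{-\alpha L}$ and $\eta=R^{-2}$.
\item $B_4:=[0,1/N_4)+\Z$, where $N_4:=\lceil e^{\beta L}\rceil$.
\end{itemize}
We place them at widely separated scales:
\[
\ell_j:=\frac{y_j}Q\quad(j=1,2,3),\qquad\ell_4:=y_4,\qquad y_{j+1}:=\frac{\ell_j}{N_jQ},\qquad F_j:=\ell_jB_j .
\]
The functions $v_1$ and $v_3$ are dilated in the same way. Write $\Sigma_j:=\Sigma(y_j)$, and let $d_j$ be the density of $F_j$. Each grid refines the preceding ones, so the sets $F_j$ are independent. The $\ell_1$-periodic set
\[
F:=F_2\cap(F_1\cup F_3\cup F_4)
\]
therefore has density $d=R^{-3}(1-O(1/R))\le R^{-3}$. The next stage starts from
\[
y_1':=y_5,\qquad J':=J\cap F,\qquad D':=D/d .
\]
Note that $L\le D'\le L+O(R^3)$. Hence $R'\le2R^4$ and $Q^{-1/2}\le\eps'\le\eps$. Also $R_k\ge k$, however the parameters are chosen.

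Let $\mu_k:=D_k1_{J_k}\,dx$. All later measures agree with $\mu_k$ on the $\ell_1$-sets of stage $k$. So $\mu_k$ converges weakly to a nonzero periodic measure $\mu$, carried by the null set $\bigcap_k\overline{J_k}$. Let $u$ be its Poisson integral, and let $S$ be the singular inner function with $|S|=e^{-u}$. At heights above $y_5/3$, the Poisson kernel varies by a factor $1+O(1/Q')$ on intervals of length $\ell_1'$. Thus
\begin{equation}\label{eqn:ubound}
u(z)\le\big(L+O(R^3)\big)\,\omega(z,F),\qquad\im z\ge y_5/3 .
\end{equation}

At stage $k$, we say that $z$ \emph{lies over} a set $Y$ if $\omega(z,\R\setminus Y)\le\eps$. For $j\le3$ we have $\omega(\cdot,F_j)=d_j+O(1/Q)$ on $\Sigma_j$. Lemma \ref{lemma:entry}(c) therefore gives the following rule.
\begin{itemize}
\item[$(*)$] Let $j\le3$, and let $z\in\Sigma_j$ lie over an $\ell_j$-set $Y$. The entry point in $\Sigma_{j+1}$ lies over $Y\cap F_j$ with probability $d_j+O(\eps)$. It lies over $Y\setminus F_j$ with probability $1-d_j+O(\eps)$.
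\end{itemize}

\begin{prop}\label{prop:switch}
Let $\psi_k(p):=\min\{\alpha_k(p-2),\beta_k\}$.
\begin{enumerate}
\item[(a)] If $\psi_k(p)\ge p+\theta_k$ for infinitely many $k$, then $S$ is cyclic in $\Dp$.
\item[(b)] If $s\ge1$ and $\psi_k(p)\le sp-\theta_k$ for all large $k$, then $S^s$ is not cyclic in $\Dp$.
\end{enumerate}
\end{prop}

In the proof, constants depend only on $p$ and $s$, and $k$ is large. We use repeatedly that $L\simeq R^4$, $\theta L\simeq R^{15/4}$ and $\alpha L,\beta L\le R^{17/4}$.

\begin{proof}[Proof of (a)]
Let $c=c[u]$, and consider a stage with $\psi(p)\ge p+\theta$. We have $c\le e^{pu}-1$, so \eqref{eqn:ubound} gives
\[
c\le e^{pL+O(R^3)}\ \text{ on }\Sigma_3\cup\Sigma_4,\qquad c\le e^{2pR}\ \text{ on }\Sigma_2 .
\]
At points of $\Sigma_4$ over $\R\setminus(F_1\cup F_3)$ we have $\omega(\cdot,F)\le\eps+C/N_4$. Hence $c\lesssim Le^{-\beta L}$ at those points. We now move upwards using Lemma \ref{lemma:entry}(b), rule $(*)$ and \eqref{eqn:slowcost}.

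First take $|h|=e^{b(1/2-v_3)}$, where $pb/2=(p+\theta/2)L$. Then $|h|\simeq1$ on $\Sigma_3$, and $|h|^p\le e^{(p+\theta/2)L}$ everywhere. At points over $F_3$ we have $|h|^p\le e^{-(p+\theta/2)L+O(R^2)}$. So at points of $\Sigma_3$ over $\R\setminus F_1$,
\[
c\lesssim e^{-\theta L/2+O(R^3)}+e^{(p+\theta/2)L}\big(Le^{-\beta L}+L^pe^{-\alpha(p-2)L}\big)+\eps e^{O(L)}\lesssim e^{-\theta L/3}.
\]
Taking $h=1$, we get the same bound at points of $\Sigma_2$ over $\R\setminus F_1$.

Next take $|h|=\exp\big(R^3(1-1/R-v_1)\big)$. Then $|h|\simeq1$ on $\Sigma_1$, $|h|\le e^{R^3}$ everywhere, and $|h|\le e^{-R^2/2}$ at points over $F_1$. Using $(*)$ with $Y=\R$, we find that on all of $\Sigma_1$
\[
c\lesssim e^{2pR-pR^2/2}+e^{pR^3}\big(e^{-\theta L/3}+R^{3p}e^{-(p-2)R^4}+\eps e^{2pR}\big).
\]
The right side tends to zero as $k\to\infty$. One more application with $h=1$ gives $c(2i)\le\sup_{\Sigma_1}c$. Thus $c(2i)=0$, and $S$ is cyclic by Theorem \ref{theo:general}.
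\end{proof}

\begin{proof}[Proof of (b)]
Put $\gamma:=sp$ and fix a large $k_0$. For $K\ge k_0$, let $u_K$ be the Poisson integral of $\rho_K:=sD_K1_{J_K}+1/D_K$. Fix $n$ and let $w:=c_n[u_K]$, so that $Tw\le w$. We prove by downward induction that, for $k_0\le k\le K$,
\begin{equation}\label{eqn:induction}
\log w\ge\gamma D-\sqrt D\quad\text{at the points of $\Sigma_1$ over $J$, at stage $k$.}
\end{equation}
No constant will depend on $n$ or $K$.

Let $\phi$ be the Poisson integral of $\log(e^{p\rho_K}-1)$. By concavity, $e^{pu_K}-1\ge e^\phi$. By \eqref{eqn:Tlower} with $t=0$, $Te^\phi\ge e^\phi$. Hence $\log w\ge\phi$. Over $J_K$ we have $\phi\ge(1-\eps_K)(\gamma D_K-1)-\eps_K\log D_K$, which proves \eqref{eqn:induction} for $k=K$.

Now assume \eqref{eqn:induction} at stage $k+1$. We move upwards using Lemma \ref{lemma:entry}(a). Let $t_0:=R^{-11(p-2)}$, so that $t_0^{r-1}=R^{-22}$.

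\smallskip
\emph{The strip $\Sigma_4$.} Parts (a) and (c) of Lemma \ref{lemma:entry}, with $y=y_5$, $t=t_0$ and threshold $\eps'$, give
\begin{equation}\label{eqn:level4}
\log(w(z)+1)\ge\gamma L\,\omega(z,J')-O(R^2),\qquad\frac{\ell_4}{10N_4}\le\im z\le y_4 .
\end{equation}
Thus $\log w\ge\gamma L-O(R^2)$ at points of $\Sigma_4$ over $J\cap F_2\cap(F_1\cup F_3)$.

Suppose only that $z\in\Sigma_4$ lies over $J\cap F_2$. This is an $\ell_4$-set, so it contains the grid interval of length $\ell_4$ below $z$. That interval contains a component $I$ of $F_4$, and $I\subset J'$. Let $z_0$ be the point at height $|I|$ above the midpoint of $I$. By \eqref{eqn:level4}, $w\ge1$ on the disc of pseudohyperbolic radius $3/4$ about $z_0$. Lemma \ref{lemma:green} gives $w(z)\gtrsim G(z,z_0)\simeq1/N_4$. Therefore $\log w(z)\ge-\beta L-O(1)$.

\smallskip
\emph{The strip $\Sigma_3$.} Since $\log(3y_3/y_4)\le R^{22}e^{2\alpha L}$, we may take $t=t_0e^{-\alpha(p-2)L}$. At points of $\Sigma_4$ over $J\cap F_2$ we then have $\log(w+t)\ge-\psi(p)L-O(\log R)$. By $(*)$, at points of $\Sigma_3$ over $J\cap F_2$,
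\[
\log(w+t)\ge\tfrac12\big(\gamma-\psi(p)\big)L-O(R^3),\qquad\text{and so}\qquad\log w\ge\theta L/4 .
\]
At points of $\Sigma_3$ over $J\cap F_2\cap F_1$, the same lemma gives $\log w\ge\gamma L-O(R^2)$.

\smallskip
\emph{The strip $\Sigma_2$.} Take $t=t_0$ and recall that $d_2L=D$. At points of $\Sigma_2$ over $J$ we get $\log(w+t)\ge\theta D/4-O(\log R)$, and hence $w\ge1$. At points of $\Sigma_2$ over $J\cap F_1$ we get $\log w\ge\gamma D-O(\log R)$.

\smallskip
\emph{The strip $\Sigma_1$.} Take $t=t_0e^{-(p-2)R^4}$. The exceptional event in $(*)$ costs only $O(\eps R^4)$. So at points of $\Sigma_1$ over $J$,
\[
\log(w+t)\ge\big(1-O(1/R)\big)\big(\gamma D-O(\log R)\big)-O(1)=\gamma D-O(\log D).
\]
This gives \eqref{eqn:induction}, because $k_0$ is large.

\smallskip
Fix a point $z^*$ of $\Sigma_1$ over $J$ at stage $k_0$. Such a point exists, since $J$ contains intervals of length $Q_{k_0-1}y_1$. We have shown that $c_n[u_K](z^*)\ge1$ for all $n$ and $K$. As $K\to\infty$, $u_K\to su$ locally uniformly. Hence $c_n[su](z^*)\ge1$ for all $n$, and $S^s$ is not cyclic by Theorem \ref{theo:general}.
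\end{proof}

\subsection*{Choice of the parameters}
Write $\Gamma=\bigcap_jO_j$, where the $O_j\subset(2,\infty)$ are nonempty, open and decreasing. Cover each $O_j$ by countably many compact intervals $I$. Attach to each $I$ numbers $p_1<p_2$ and an open interval $I^*$ with
\[
I\subset(p_1,p_2),\qquad[p_1,p_2]\subset I^*\subset O_j .
\]
We can do this so that, for each $j$, every point lies in only finitely many of the $I^*$. List all these intervals, for all $j$, in a single sequence. After splitting each $I$ into finitely many pieces, we may assume that $p_2/p_1\to1$ along the sequence. A point of $\Gamma$ lies in $I$ for infinitely many terms. Any other point lies in $I^*$ for only finitely many terms.

For a given term let $\alpha:=p_1/(p_1-2)$, $\beta:=p_2$ and $\psi(p):=\min\{\alpha(p-2),\beta\}$. The concave function $\psi(p)-p$ vanishes at $p_1$ and $p_2$ and is positive between them. So there is $\tau>0$ such that
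\[
\psi(p)\ge p+\tau\ \text{ on }I,\qquad\psi(p)\le p-\tau\ \text{ off }I^* .
\]
Moreover $\psi(p)\le(p_2/p_1)\,p$ for all $p>2$.

Assign the terms to an increasing sequence of stages $k$, chosen so that $\alpha,\beta,1/\tau\le k^{1/4}$. At all other stages take $\alpha=\beta=1$. If $p\in\Gamma$, Proposition \ref{prop:switch}(a) applies. If $p\notin\Gamma$ and $s=1$, or if $s>1$ and $p$ is arbitrary, Proposition \ref{prop:switch}(b) applies. This proves Theorem \ref{theo:exponents}.\qed

\section{Cyclicity of Outer Functions}\label{sec:outer}

We return to the disc. Outer functions in the Bloch space are weak$^*$ cyclic \cite{BS}, and it is shown in \cite{DS} that outer Bloch functions in $\Dp$ are cyclic in $\Dp$. The next result removes the Bloch assumption, which answers \cite[Question 2]{DS}.

\begin{theo}
Let $f\in\Dp$ be zero-free. If
\begin{equation}\label{eqn:suff}
\lim_{\rho\to1}\int_\T\log\left(1+\frac{U_f(\rho\xi)}{|f(\rho\xi)|^p}\right)dm(\xi)=0,
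\end{equation}
then $f$ is cyclic. In particular, every outer function in $\Dp$ is cyclic.
\end{theo}
\begin{proof}
We may assume that $f$ is nonconstant. By \eqref{eqn:Tupper} and \eqref{eqn:tozero},
\[
\log(1+c_n(0))\le M^n\log(1+c_0)(0)\to0 ,
\]
so $f$ is cyclic.

Now let $f$ be outer, so that $\log|f|$ is the Poisson integral of $\log|f^*|\in L^1(\T)$. For $\tau>0$,
\[
\log(1+U_f/|f|^p)\le U_f/\tau+\log(1+\tau|f|^{-p}).
\]
The circle means of the first term tend to zero. The second term is a convex function of $\log|f|$, so its circle means are at most $\int_\T\log(1+\tau|f^*|^{-p})\,dm$. This tends to zero with $\tau$, and \eqref{eqn:suff} follows.
\end{proof}

\section{Logarithms of Non-cyclic Functions}\label{sec:log}

Null sets cannot decide cyclicity, but they do give a necessary condition stronger than that of Korenblum and Roberts. Its analogue for the Bloch space is contained in \cite[Theorem 1.3]{LN}. Here we derive it from the iteration. For $E\subset\T$, let $E_\delta$ be the $\delta$-neighborhood of $E$ in $\T$.

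\begin{prop}\label{prop:loglog}
Let $E\subset\T$ be closed, with $\sum_{j\ge1}m(E_{2^{-j}})/j<\infty$. If $\mu(E)>0$, then $S_\mu$ is not cyclic in $\Dp$.
\end{prop}
\begin{proof}
Since $c[u]$ is monotone in $u$, we may assume that $\mu$ is carried by $E$. Let $u:=-\log|S_\mu|$ and $c_n:=c_n[u]$. Start the walk at $0$, and let $\sigma$ be the first $j$ with $u(Z_j)\le u(0)/2$. Optional stopping gives
\[
\E[u(Z_n);\sigma>n]\ge u(0)/2\qquad\text{for all }n .
\]
If $\sigma>j$, then $\dist(Z_j,E)^2\le2(1-|Z_j|^2)$. By \eqref{eqn:escape} and rotation invariance,
\[
\Prob(\sigma>j)\le\lambda^{j/2}+m(E_{3\lambda^{j/2}}).
\]
Hence $\sum_j\Prob(\sigma>j)/j<\infty$, that is, $\E\log\sigma<\infty$.

Let $t_j:=(j+1)^{2-p}$ and $Y_j:=\log(c_{n-j}(Z_j)+t_j)$. By \eqref{eqn:Tlower}, the conditional expectation of $Y_{j+1}$ given the past is at most $Y_j+(j+1)^{-2}$. Also $Y_j\ge\log t_j$ and $Y_n\ge pu(Z_n)+\log t_n$. Stopping at $\min(\sigma,n)$, we obtain for $1\le N\le n$
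\[
\E\log(1+c_{n-N}(Z_N))\ge\E[Y_N;\sigma>N]\ge\frac{pu(0)}2+\E[\log t_\sigma;\sigma>N]-\frac1N .
\]
Fix $N$ so large that the right side is positive, and let $n\to\infty$. It follows that $c[u]\not\equiv0$, so $S_\mu$ is not cyclic.
\end{proof}

A stopped martingale of the type introduced by Kahane \cite{Kahane} now gives a negative answer to \cite[Question 3]{DS}.

\begin{theo}
There is a singular inner function $S_\mu$ such that, for every $p>2$, $\log S_\mu\in\Dp$ and $S_\mu$ is not cyclic in $\Dp$.
\end{theo}
\begin{proof}
Split the dyadic generations $i\ge1$ into consecutive blocks, the $j$-th of length $4^jj^4$. Put $\delta_i:=2^{-j}$ for $i$ in block $j$. Define a dyadic martingale on $\T$ with initial value $1$ as follows. On each arc of generation $i-1$ where it is positive, its increment $\Delta_i$ equals $\delta_i$ on one half and $-\delta_i$ on the other. Elsewhere $\Delta_i=0$. The martingale is nonnegative and converges weakly to a probability measure $\mu$. Let $E$ be the support of $\mu$.

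A simple random walk started at $x>0$ avoids $0$ for $n$ steps with probability $\lesssim x/\sqrt n$. The martingale has mean $1$, so at the end of block $j$ it is positive on a set of measure $\lesssim2^j/\sqrt{4^jj^4}=j^{-2}$. Hence $m(E_{2^{-i}})\lesssim j^{-2}$ for $i$ in block $j+1$. The sum of $1/i$ over a block is bounded. Therefore $\mu$ is singular, and $S_\mu$ is not cyclic by Proposition \ref{prop:loglog}.

Let $H_i$ be the Herglotz integral of $\Delta_i$, so that $-\log S_\mu=1+\sum_iH_i$. Let $1-|z|\simeq2^{-l}$. If $l\le i$, then $|H_i'(z)|\lesssim\delta_i2^{2l-i}$, because $\Delta_i$ has mean zero on the arcs of generation $i-1$. If $l>i$, then $|H_i'(z)|\lesssim\delta_i/\dist(z,X_i)$, where $X_i$ is the set of endpoints of the arcs of generation $i$, because $\Delta_i$ is constant on those arcs. In both cases,
\[
(1-\rho)\Big(\int_\T|H_i'(\rho\xi)|^p\,dm(\xi)\Big)^{1/p}\lesssim\delta_i\,2^{-|i-l|/p},\qquad1-\rho\simeq2^{-l}.
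\]
Young's convolution inequality now gives
\[
\Big\|\sum_iH_i\Big\|^p\lesssim\sum_i\delta_i^p=\sum_jj^4\,2^{-j(p-2)}<\infty .\qedhere
\]
\end{proof}

\end{document}
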